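# SMOOTH FIT IN THE ADAPTIVE POISSON DISORDER PROBLEM

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rate of a Poisson process changes from a known value $\mu$ to a random value $\Lambda$ at an exponential time with parameter $\lambda$, and detection delay costs $c$ per unit time. We ask when the value function of the resulting optimal stopping problem is smooth. The prior distribution of $\Lambda$ need not be discrete, so the sufficient statistic is a measure.

For every nondegenerate prior with $\mathbb E\Lambda\ge\mu-\lambda-c$, we prove that smooth fit holds on the whole stopping boundary if and only if $\Lambda\le\mu+\lambda+c$ almost surely. The value function is then continuously differentiable. An example shows that the condition on the mean cannot be dropped. For the Bernoulli prior on $\mu\pm1$ of Bayraktar, Dayanik and Karatzas, the exact range of smoothness is $\lambda+c\ge1$.

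We also disprove both parts of their conjecture on the nonsmooth case. For an open set of Bernoulli models, the entrance boundary is disconnected, the stopping boundary has a corner, and the value function has a kink inside the continuation region.

## 1. Introduction and synopsis

An observer watches a Poisson process $N$ whose rate is a known number $\mu>0$ before a random time $\theta$, and a random number $\Lambda\ge0$ afterward. The variables $\theta$ and $\Lambda$ are independent and hidden. The distribution of $\Lambda$ is $\nu$, and $\mathbb P\{\theta>t\}=(1-\pi)e^{-\lambda t}$ for $t\geq0$, where $\lambda>0$ and $\pi=\mathbb P\{\theta=0\}<1$. Given $c>0$, the *adaptive Poisson disorder problem* asks for a stopping time $\tau$ of $N$ with the smallest Bayes risk

$$R_\tau(\pi)=\mathbb P\{\tau<\theta\}+c\,\mathbb E(\tau-\theta)^+. \tag{1.1}$$

When $\Lambda$ is a known constant, Davis [6] solved the problem for $0<\Lambda-\mu\le\lambda+c$, and Peskir and Shiryaev [13] solved it in general. They found that smooth fit holds if $\Lambda<\mu+\lambda+c$ and fails if $\Lambda>\mu+\lambda+c$.

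Bayraktar, Dayanik and Karatzas [1] introduced the problem with random $\Lambda$. They solved it when $\mu>1$ and $\Lambda$ takes the values $\mu+1$ and $\mu-1$ with probabilities $p$ and $1-p$. They proved that the value function $V$ is continuously differentiable if $\lambda+cp\ge1$. (This is Case I of their Section 4.3, with $m=2p-1$; their Corollary 11.20 prints $\mu$ for $m$.) They also showed that smooth fit fails on part of the boundary under their three inequalities (11.20). For the remaining parameters they gave a conditional description, Proposition 11.17, and proposed in Conjecture 11.18 that two properties underlying it always hold.

Other extensions treat compound Poisson observations [8], more general disorder times [2, 14] and hidden Markov chains with finitely many states [11]. Christensen and Irle [4] solve a problem with several channels and known rates, in a range where the sufficient statistics are monotone. We know of no later work that enlarges the smoothness range of [1] or decides the conjecture.

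Our main result, Theorem 5.1, applies to every prior that is not a point mass. It shows that smooth fit fails somewhere unless

$$\Lambda\le\mu+\lambda+c\quad\text{almost surely}. \tag{1.2}$$

Conversely, (1.2) makes $V$ continuously differentiable everywhere, provided that

$$\mathbb E\Lambda\ge\mu-\lambda-c. \tag{1.3}$$

In the model of [1], condition (1.2) implies (1.3). There $V$ is smooth exactly when $\lambda+c\ge1$, whatever $\mu$ and $p$ may be.

The argument of [1] uses the fact that both coordinates of the sufficient statistic increase between arrivals near the boundary. This is false in the larger range. We write the motion between arrivals as an average and apply Jensen's inequality. This reduces the question to a lower bound on $V$ at a single point, which a quadratic subsolution supplies.

It is natural to expect, from the case of a known rate, that (1.2) alone suffices. Proposition 6.1 disproves this, and shows that no condition on the support of $\nu$ can characterize smoothness. Theorem 6.2 disproves both parts of Conjecture 11.18 of [1].

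Sections 2 and 3 adapt the single-jump method of Gugerli [10], Davis [7] and [1] to an arbitrary prior. This step is routine; see [5] for the same method with other measure-valued processes. Section 4 gives exact criteria for smoothness, Section 5 proves the main result, and Section 6 contains the counterexamples. The Appendix collects four longer proofs.

## 2. Problem description

We assume throughout that $\nu$ is not a point mass, and denote its support by $I\subseteq[0,\infty)$. Let $\mathcal M$ be the cone of finite nonnegative measures on $I$, with the usual order and the total variation norm. Write $\langle f,\phi\rangle=\int f\,d\phi$ and $|\phi|=\langle1,\phi\rangle$.

We work on the canonical space of counting paths, with natural filtration $(\mathcal F_t)$ and arrival times $0=\sigma_0<\sigma_1<\cdots$. Stopping times may be infinite. Under $\mathbb Q_v$, with expectation $\mathbb E_v$, the process $N$ is Poisson with constant rate $v$. With the convention $0^0=1$, put

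$$L_{s,t}(v)=(v/\mu)^{N_t-N_s}e^{-(v-\mu)(t-s)},$$

so that $d\mathbb Q_v/d\mathbb Q_\mu=L_{0,t}(v)$ on $\mathcal F_t$. For $\phi\in\mathcal M$, define

$$\Phi_t(dv)=e^{\lambda t}L_{0,t}(v)\,\phi(dv)+c\int_0^te^{\lambda(t-s)}L_{s,t}(v)\,ds\;\nu(dv). \tag{2.1}$$

With $g(\phi)=|\phi|-1$, let

$$K(\tau,\phi)=\mathbb E_\mu\int_0^\tau e^{-\lambda t}g(\Phi_t)\,dt,\qquad V(\phi)=\inf_\tau K(\tau,\phi).$$

**LEMMA 2.1.** *For every stopping time $\tau$,*

$$R_\tau(\pi)=(1-\pi)\Big[1+\lambda K\Big(\tau,\frac{c\pi}{\lambda(1-\pi)}\,\nu\Big)\Big].$$

*Moreover, with $h_\tau(v)=\mathbb E_v\tau$,*

$$K(\tau,\phi)=K(\tau,0)+\langle h_\tau,\phi\rangle. \tag{2.2}$$

PROOF. Conditioning on $(\theta,\Lambda)$ gives $\mathbb P\{\tau<\theta\}=(1-\pi)\mathbb E_\mu e^{-\lambda\tau}$ and

$$\mathbb P\{\theta\le t<\tau\}=\mathbb E_\mu\Big[\mathbf 1_{\{t<\tau\}}\Big\langle\pi L_{0,t}+(1-\pi)\int_0^t\lambda e^{-\lambda s}L_{s,t}\,ds,\ \nu\Big\rangle\Big].$$

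Integration over $t$ yields the first formula. The second follows from (2.1) and $\mathbb E_\mu[\mathbf 1_{\{t<\tau\}}L_{0,t}(v)]=\mathbb Q_v\{t<\tau\}$. □

Between arrivals, $\Phi$ follows the curves

$$X_t\phi(dv)=e^{(\lambda+\mu-v)t}\phi(dv)+c\int_0^te^{(\lambda+\mu-v)s}ds\;\nu(dv).$$

At an arrival it jumps from $\phi$ to $S\phi(dv)=(v/\mu)\phi(dv)$. Both maps are affine and preserve order. Since $ve^{-vt}\le1/t$ and $\int_0^tve^{-vs}ds\le1$, the map $(t,\phi)\mapsto SX_t\phi$ is continuous from $(0,\infty)\times\mathcal M$ into $\mathcal M$. No moment of $\nu$ is needed.

In the Bernoulli model, the coordinates of [1] are $\sqrt2\lambda/c$ times the two masses of $\Phi$. The running cost and value functions of [1] carry the same factor.

## 3. The solution for an arbitrary prior

Let $\mathcal W$ be the class of continuous, concave, nondecreasing functions $w:\mathcal M\to[-1/\lambda,0]$. For $w\in\mathcal W$, set

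$$Jw(t,\phi)=\int_0^te^{-(\lambda+\mu)u}[g+\mu\,w\circ S](X_u\phi)\,du,\qquad J_0w(\phi)=\inf_{t\in[0,\infty]}Jw(t,\phi).$$

Let $V_0=0$, $V_{n+1}=J_0V_n$ and $V_\infty=V$. For $0\le n\le\infty$, define

$$G_n=g+\mu\,V_n\circ S,\qquad\boldsymbol\Gamma_{n+1}=\{V_{n+1}=0\},\qquad\mathbf C_{n+1}=\{V_{n+1}<0\}.$$

Let $\mathcal T_n(\phi)\subseteq[0,\infty]$ be the set of minimizers of $JV_n(\cdot,\phi)$, and let $r_n(\phi)$ and $\bar r_n(\phi)$ be its least and greatest elements. We omit the index when $n=\infty$.

Define $\tau^*=\sigma_k+r(\Phi_{\sigma_k})$, where $k$ is the first index for which this number is less than $\sigma_{k+1}$. Put $\tau^*=\infty$ if there is no such index. Define $\bar\tau$ in the same way from $\bar r$.

**PROPOSITION 3.1.** *Every $V_n$, $n\le\infty$, belongs to $\mathcal W$. We have $V=J_0V$ and*

$$0\le V_n-V\le\frac1\lambda\Big(\frac\mu{\lambda+\mu}\Big)^n. \tag{3.1}$$

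*Each $\mathcal T_n$ has nonempty values and a closed graph. The times $\tau^*$ and $\bar\tau$ are optimal, and every optimal $\tau$ satisfies $\tau^*\le\tau\le\bar\tau$, $\mathbb Q_\mu$-almost surely.*

The semigroup property of $X$ gives $Jw(t+s,\phi)=Jw(t,\phi)+e^{-(\lambda+\mu)t}Jw(s,X_t\phi)$. Hence, if $s\in\mathcal T_n(\phi)$ and $t\le s$ is finite, then

$$s-t\in\mathcal T_n(X_t\phi),\qquad V_{n+1}(\phi)=JV_n(t,\phi)+e^{-(\lambda+\mu)t}V_{n+1}(X_t\phi). \tag{3.2}$$

Thus $r_n(\phi)$ is the first time at which $X_t\phi\in\boldsymbol\Gamma_{n+1}$, and $\tau^*$ is the first entrance time of $\Phi$ into the closed convex set $\boldsymbol\Gamma$. The first-order condition for a minimum also gives

$$s\in\mathcal T_n(\phi)\cap(0,\infty)\quad\Longrightarrow\quad X_s\phi\in\boldsymbol\Gamma_{n+1}\cap\{G_n=0\}. \tag{3.3}$$

**LEMMA 3.2.** *If $b\ge\lambda+\mu$ and $\phi([0,b])>b/\lambda$, then $\mathcal T(\phi)=\{0\}$.*

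PROOF. We have $G(X_u\phi)\ge e^{(\lambda+\mu-b)u}\phi([0,b])-1-\mu/\lambda$. Therefore, for $t>0$,

$$JV(t,\phi)\ge\big(1-e^{-(\lambda+\mu)t}\big)\Big(\frac{\phi([0,b])}b-\frac1\lambda\Big)>0.\qquad\square$$

## 4. Criteria for the smoothness of the value function

Define the stopping boundary by

$$\partial\boldsymbol\Gamma=\{\phi\in\boldsymbol\Gamma:a\phi\in\mathbf C\text{ for all }0\le a<1\}.$$

Since $V(0)<0$, Lemma 3.2 shows that every ray from the origin meets $\partial\boldsymbol\Gamma$ exactly once. We say that *smooth fit* holds at $\phi\in\partial\boldsymbol\Gamma$ if $V(a\phi)=o(1-a)$ as $a\uparrow1$.

For compact $I$, we call $V$ *differentiable* at $\phi$ if, for some $h\in C(I)$,

$$V(\psi)=V(\phi)+\langle h,\psi-\phi\rangle+o(\|\psi-\phi\|)\qquad\text{as }\psi\to\phi\text{ in }\mathcal M.$$

We write $V\in C^1$ if this holds everywhere and $h$ depends continuously on $\phi$ in the supremum norm. When $I$ is finite, these are the usual notions of boundary and differentiability relative to the closed orthant.

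**LEMMA 4.1.** *Smooth fit fails at $\phi\in\partial\boldsymbol\Gamma$ if $\mathcal T(\phi)\ne\{0\}$. In particular, it fails if $\phi$ has compact support and $G(\phi)>0$.*

PROOF. If $\bar r(\phi)>0$, then $h_{\bar\tau}>0$ everywhere. By (2.2), $V(a\phi)\le K(\bar\tau,a\phi)=-(1-a)\langle h_{\bar\tau},\phi\rangle$, which proves the first claim.

Now let $\phi$ be carried by $[0,b]$, with $G(\phi)>0$. By monotonicity and continuity, there is $\varepsilon>0$ such that

$$G(X_t(a\phi))\ge G(ae^{-bt}\phi)>0\qquad\text{for }0<t\le\varepsilon,\ 1-\varepsilon\le a<1.$$

As $V(a\phi)<0$, this forces $r(a\phi)\ge\varepsilon$. The graph of $\mathcal T$ is closed, so $\bar r(\phi)\ge\varepsilon$. □

The next result is an envelope theorem in the spirit of [12]. Deducing differentiability from the continuity of optimal stopping times is also the approach of De Angelis and Peskir [9].

**PROPOSITION 4.2.** *Let $I$ be compact. If $\tau^*=\bar\tau$, $\mathbb Q_\mu$-almost surely, for the initial state $\phi$, then $V$ is differentiable at $\phi$ with derivative $h_{\tau^*}$. If this holds for every $\phi$, then $V\in C^1$. Conversely, differentiability at a point with $\phi((0,\infty))>0$ implies $\tau^*=\bar\tau$ almost surely.*

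We say that $G_n$ has the *crossing property* if

$$G_n(\phi)\ge0\quad\Longrightarrow\quad G_n(X_t\phi)>0\ \text{ for every }t>0.$$

In that case every $\mathcal T_n(\phi)$ is a singleton, and

$$\boldsymbol\Gamma_{n+1}=\{G_n\ge0\},\qquad V_{n+1}(\phi)=\int_0^\infty e^{-(\lambda+\mu)t}\min\{G_n(X_t\phi),0\}\,dt. \tag{4.1}$$

**PROPOSITION 4.3.** *For compact $I$, the following are equivalent:*

(a) *$V\in C^1$;*

(b) *smooth fit holds at every point of $\partial\boldsymbol\Gamma$;*

(c) *$G$ has the crossing property.*

PROOF. Proposition 4.2 shows that (c) implies (a). Also (a) implies (b), because $V(a\phi)=0$ for $a\ge1$ and $\phi\in\boldsymbol\Gamma$.

Assume (b). The function $G$ is continuous, so $G\ge0$ on $\boldsymbol\Gamma$. By Lemma 4.1, it vanishes on $\partial\boldsymbol\Gamma$. It is strictly increasing on rays, so $\boldsymbol\Gamma=\{G\ge0\}$ and $\partial\boldsymbol\Gamma=\{G=0\}$.

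Let $G(\phi)\ge0$ and $t>0$. If $G(X_t\phi)<0$, let $s$ be the last time before $t$ with $G(X_s\phi)\ge0$. Then $X_s\phi\in\boldsymbol\Gamma$, although $JV(t-s,X_s\phi)<0$. This is impossible, so $\{G\ge0\}$ is invariant under $X$.

Suppose next that $G(X_t\phi)=0$. If $G(X_s\phi)>0$ for some $s<t$, choose $a<1$ with $G(aX_s\phi)\ge0$. The measure $X_{t-s}(aX_s\phi)$ lies below $X_t\phi$ and has smaller mass. Hence $G$ is negative there, contrary to invariance. Thus $G(X_s\phi)=0$ on $[0,t]$. Then $\phi\in\partial\boldsymbol\Gamma$ and $t\in\mathcal T(\phi)$, which contradicts (b) by Lemma 4.1. □

## 5. The sharp threshold

**THEOREM 5.1.** *Let $\nu$ be any probability distribution on $[0,\infty)$ other than a point mass.*

(i) *If (1.2) fails, then smooth fit fails at some $\phi\in\partial\boldsymbol\Gamma$ with $\phi\ll\nu$.*

(ii) *If (1.2) and (1.3) hold, then every $G_n$, $0\le n\le\infty$, has the crossing property. Consequently $V\in C^1$, smooth fit holds on all of $\partial\boldsymbol\Gamma$, and (4.1) holds for every $n$.*

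Each part rests on one lemma.

**LEMMA 5.2.** *Let $\eta\in\mathcal M$ be a probability measure with compact support in $[\mu,\infty)$. If $V(\eta)<0$, then smooth fit fails where the ray through $\eta$ meets $\partial\boldsymbol\Gamma$.*

PROOF. The boundary point is $\phi=a\eta$ with $a>1$. Since $S\phi\ge\phi$, we have $V(S\phi)=0$. Thus $G(\phi)=a-1>0$, and Lemma 4.1 applies. □

**LEMMA 5.3.** *Under (1.2) and (1.3), we have $\mu V(S\nu)\ge-1$.*

PROOF OF THEOREM 5.1. (i) Let $\eta$ be $\nu$ conditioned on a compact subset of $(\mu+\lambda+c,\infty)$ of positive measure. Then $g(\eta)=0$ and

$$\frac d{dt}g(X_t\eta)\Big|_{t=0+}=\int(c+\lambda+\mu-v)\,\eta(dv)<0.$$

Since $G\le g$, we obtain $V(\eta)<0$. Now apply Lemma 5.2.

(ii) A change in the unit of time divides $\mu,\lambda,c,\Lambda$ by a common factor and leaves $\mu V_n$ and $G_n$ unchanged. We may therefore assume that $\lambda+c=1$. With $\Delta(v)=v-\mu$, the hypotheses become

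$$\Delta\le1\ \text{ on }I,\qquad\langle\Delta,\nu\rangle\ge-1. \tag{5.1}$$

For $\psi\in\mathcal M$, put $\psi^\sharp=\nu+c^{-1}(1-\Delta)\psi$. Then $\psi^\sharp\ge\nu$, so $V_n(S\psi^\sharp)\ge V(S\nu)$. Lemma 5.3 and $c\le1$ give

$$c\,G_n(\psi^\sharp)\ge\langle1-\Delta,\psi\rangle+c\mu V(S\nu)\ge g(\psi)-\langle\Delta,\psi\rangle. \tag{5.2}$$

The curve $\phi_t=X_t\phi$ satisfies $\phi_t'=c\nu+(\lambda-\Delta)\phi_t=c(\phi_t^\sharp-\phi_t)$. Hence, for $s<t$,

$$\phi_t=e^{-c(t-s)}\phi_s+\int_s^tce^{-c(t-u)}\phi_u^\sharp\,du.$$

The weights on the right have total mass one, and $G_n$ is continuous and concave. Jensen's inequality and (5.2) yield

$$e^{ct}G_n(\phi_t)\ge e^{cs}G_n(\phi_s)+\int_s^te^{cu}\big[g(\phi_u)-\langle\Delta,\phi_u\rangle\big]\,du. \tag{5.3}$$

Consider the closed set

$$\mathbf D=\{\psi\in\mathcal M:g(\psi)\ge0,\ \langle\Delta,\psi\rangle\ge0\}.$$

It is invariant under $S$, because

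$$g(S\psi)=g(\psi)+\langle\Delta,\psi\rangle/\mu,\qquad\langle\Delta,S\psi\rangle=\langle\Delta,\psi\rangle+\langle\Delta^2,\psi\rangle/\mu.$$

We claim that *if $V_n$ vanishes on $\mathbf D$, then $G_n$ has the crossing property*. Indeed, in that case $G_n=g$ on $\mathbf D$. Let $G_n(\phi)\ge0$, so that $g(\phi)\ge0$. Since $\nu$ is not a point mass,

$$\frac d{dt}\big[e^{ct}g(\phi_t)\big]=e^{ct}\langle1-\Delta,\phi_t\rangle>0,\qquad t>0.$$

Thus $g(\phi_t)>0$ for all $t>0$. Fix such a $t$. If $\phi_t\in\mathbf D$, then $G_n(\phi_t)=g(\phi_t)>0$. Otherwise, let $s$ be the last time before $t$ at which the curve is in $\mathbf D$, with $s=0$ if there is none. Then $G_n(\phi_s)\ge0$. For $u\in(s,t]$ we have $g(\phi_u)>0>\langle\Delta,\phi_u\rangle$, so (5.3) gives $G_n(\phi_t)>0$. The claim is proved.

If $V_n$ vanishes on $\mathbf D$, the claim and (4.1) show that $V_{n+1}$ does too. Starting from $V_0=0$, we conclude that every $V_n$ vanishes on $\mathbf D$, and so does the limit $V$. Therefore the claim applies to all $n\le\infty$, and Proposition 4.3 completes the proof. □

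**COROLLARY 5.4.** *Suppose that $\mu-\mathbb E\Lambda\le\sup I-\mu$, as happens when $\mathbb E\Lambda\ge\mu$ or when $I$ is symmetric about $\mu$. Then, for all $\lambda,c>0$, smooth fit holds on all of $\partial\boldsymbol\Gamma$ if and only if (1.2) holds.*

PROOF. Under this assumption, (1.2) implies (1.3). □

**COROLLARY 5.5.** *Let $\mu>1$, $0<p<1$ and $\nu=(1-p)\delta_{\mu-1}+p\delta_{\mu+1}$. Identify $x\delta_{\mu-1}+y\delta_{\mu+1}$ with $(x,y)$.*

1. *If $\lambda+c\ge1$, then $V\in C^1$ and $\partial\boldsymbol\Gamma$ is a continuously differentiable curve.*
2. *If $\lambda+c<1$, then smooth fit fails on an arc of $\partial\boldsymbol\Gamma$ adjoining the $y$-axis. It holds at every boundary point with $y\le cp/(1-\lambda)$.*

PROOF. In the first case, Theorem 5.1 applies. The boundary is the zero set of the $C^1$ function $G$, whose partial derivatives are at least one.

In the second case, the proof of part (i) gives $G>0$ at the boundary point on the $y$-axis. This persists at nearby boundary points, where Lemma 4.1 applies. If $\phi=(x,y)\in\partial\boldsymbol\Gamma$ and $y\le cp/(1-\lambda)$, then $X_t\phi\ge\phi$ and $|X_t\phi|>|\phi|$ for $t>0$. Hence $G(X_t\phi)>0$ and $\bar\tau=0$, so Proposition 4.2 applies. □

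## 6. Two counterexamples

### 6.1. The condition on the mean cannot be dropped

**PROPOSITION 6.1.** *Let $\mu=20$, $c=1$, $\lambda=\varepsilon$ and $\nu=(1-\varepsilon)\delta_\varepsilon+\varepsilon\delta_{21}$. For all small $\varepsilon>0$, smooth fit fails at some boundary point, although (1.2) holds strictly.*

PROOF. By Lemma 5.2, it suffices to show that $V(\delta_{21})<0$. For bounded $\tau$, dominated convergence shows that, as $\varepsilon\downarrow0$,

$$K(\tau,\delta_{21})\longrightarrow K_0=\mathbb E_{21}\tau+\mathbb E_{20}\int_0^\tau(x_t-1)\,dt.$$

Here $x_t=\int_0^tL_{s,t}(0)\,ds\le e^{20A_t}/20$, where $A_t=t-\sigma_{N_t}$. Take $\tau=250\wedge\tau_1\wedge\tau_2$, with

$$\tau_1=\inf\{t:L_{0,t}(21)\ge2\},\qquad\tau_2=\inf\{t:A_t\ge1/2\}.$$

We have $L_{0,\tau}(21)\le2.1$. Under $\mathbb Q_{21}$, the process $\log L_{0,t}(21)$ has drift $21\log(21/20)-1>1/41$. Wald's identity gives $\mathbb E_{21}\tau\le41\log2.1<31$.

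Splitting the integral at the arrival times gives

$$\mathbb E_{20}\int_0^\tau x_t\,dt\le\sum_{k\ge0}\mathbb Q_{20}\{\sigma_k\le\tau\}\int_0^{1/2}e^{-20u}\frac{e^{20u}}{20}\,du=\frac1{40}+\frac12\mathbb E_{20}\tau.$$

The maximal inequality gives $\mathbb Q_{20}\{\tau_1<\infty\}\le1/2$, and a union bound gives $\mathbb Q_{20}\{\tau_2\le250\}\le5001e^{-10}<1/4$. Hence $\mathbb E_{20}\tau\ge62.5$, and $K_0<31+0.025-31.25<0$. □

Keep the same $\mu,\lambda,c$ and the same two atoms, but give the atom $21$ weight $20/21$. Then $V\in C^1$ by Theorem 5.1. Thus the support of $\nu$ does not determine whether $V$ is smooth.

The example also shows that (1.3) cannot be weakened to $\mathbb E\Lambda\ge\mu-20(\lambda+c)$. We have not determined the best constant between $1$ and $20$. For priors that satisfy (1.2) but not (1.3), our only exact test is Proposition 4.3.

### 6.2. The conjecture of Bayraktar, Dayanik and Karatzas

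Return to the Bernoulli model of Corollary 5.5. Hypothesis $\mathrm A_1(n)$ of [1] states that each function $t\mapsto G_n(X_t\phi)$ is either strictly increasing, or strictly decreasing and then strictly increasing. Conjecture 11.18 of [1] asserts that $\mathrm A_1(n)$ always holds, and that $r_n$ is always continuous on $\mathbf C_{n+1}$. Both are proved there for $n=0$.

The second assertion would make the *entrance boundary*

$$\partial\boldsymbol\Gamma^e_{n+1}=\{X_{r_n(\phi)}\phi:\phi\in\mathbf C_{n+1}\}$$

connected, as the algorithm in Section 11.1 of [1] requires.

**THEOREM 6.2.** *There is a nonempty open set of parameters $(\lambda,c,\mu,p)$, with $\mu>1$ and $0<p<1$, on which the following hold simultaneously for all $1\le n\le\infty$:*

1. *$\mathrm A_1(n)$ is false, and $r_n$ is not continuous on $\mathbf C_{n+1}$.*
2. *$\partial\boldsymbol\Gamma^e_{n+1}$ is disconnected.*
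3. *The convex set $\boldsymbol\Gamma_{n+1}$ has a corner in $(0,\infty)^2$.*
4. *$\mathcal T_n(\phi)$ has at least two elements for some $\phi\in\mathbf C_{n+1}\cap(0,\infty)^2$.*

*In particular, $V$ is not differentiable at some interior point of the continuation region.*

## APPENDIX: PROOFS OF SELECTED RESULTS

**PROOF OF PROPOSITION 3.1.** Let $w\in\mathcal W$. The function $Jw(t,\cdot)$ is concave and nondecreasing. By dominated convergence, $Jw$ is jointly continuous on $[0,T]\times\mathcal M$ for finite $T$. Since $g+\mu w\circ S\ge-(\lambda+\mu)/\lambda$,

$$Jw(t,\phi)\ge Jw(t\wedge T,\phi)-\lambda^{-1}e^{-(\lambda+\mu)T}.$$

It follows that $-1/\lambda\le J_0w\le0$, and that $J_0w$ is the uniform limit of the continuous functions $\min_{t\le T}Jw(t,\cdot)$. Thus $J_0w\in\mathcal W$.

The left side of the last display is the supremum over $T$ of the right side. Hence $Jw$ is lower semicontinuous on $[0,\infty]\times\mathcal M$. Its minimizers in $t$ therefore exist and form a closed graph. In particular, the least minimizer is lower semicontinuous in $\phi$, and the greatest is upper semicontinuous.

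The operator $J_0$ preserves order and contracts the supremum norm by the factor $\mu/(\lambda+\mu)$. So $V_n$ decreases to a fixed point $w\in\mathcal W$, at the rate (3.1). It remains to identify $w$ and the optimal times.

For every stopping time $\tau$ there are $\mathcal F_{\sigma_k}$-measurable variables $R_k\in[0,\infty]$ such that

$$\tau\wedge\sigma_{k+1}=(\sigma_k+R_k)\wedge\sigma_{k+1}\qquad\text{almost surely on }\{\tau\ge\sigma_k\};$$

see [3], Theorem T33, page 308, or [1], Lemma A.1. On that event, the conditional $\mathbb Q_\mu$-expectation given $\mathcal F_{\sigma_k}$ of

$$\int_{\sigma_k}^{\tau\wedge\sigma_{k+1}}e^{-\lambda t}g(\Phi_t)\,dt+\mathbf 1_{\{\tau\ge\sigma_{k+1}\}}e^{-\lambda\sigma_{k+1}}w(\Phi_{\sigma_{k+1}})$$

is $e^{-\lambda\sigma_k}Jw(R_k,\Phi_{\sigma_k})$. Sum over $k$, using that $g\ge-1$ and that $w$ is bounded. This gives

$$K(\tau,\phi)=w(\phi)+\sum_{k\ge0}\mathbb E_\mu\Big[\mathbf 1_{\{\tau\ge\sigma_k\}}e^{-\lambda\sigma_k}\big(Jw(R_k,\Phi_{\sigma_k})-w(\Phi_{\sigma_k})\big)\Big].$$

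Every term is nonnegative. All vanish exactly when each $R_k$ minimizes $Jw(\cdot,\Phi_{\sigma_k})$ almost surely on $\{\tau\ge\sigma_k\}$. Choosing the least or the greatest minimizer at each step shows that $w=V$, and the remaining assertions follow. □

**PROOF OF PROPOSITION 4.2.** Choose $b\ge\lambda+\mu$ with $I\subseteq[0,b]$.

*Step 1: a uniform tail bound.* By (3.2) and Lemma 3.2, $\bar\tau>t$ implies $|\Phi_t|\le b/\lambda$. For fixed $T>0$, formula (2.1) gives

$$|\Phi_{kT}|\ge Z_k:=c\int_{(k-1)T}^{kT}\langle L_{s,kT},\nu\rangle\,ds.$$

Under each $\mathbb Q_v$, the $Z_k$ are independent and identically distributed. We can choose $T$ so that $\inf_{v\in I}\mathbb Q_v\{Z_1>b/\lambda\}>0$, as follows.

If $\nu([0,\mu])>0$, take $T$ large. On $\{N_T=0\}$, which has probability at least $e^{-bT}$, we have $Z_1\ge cT\nu([0,\mu])>b/\lambda$.

Otherwise $\nu((\mu,b])=1$, and we take $T=2$. On $\{N_2-N_1\ge j\}$ we have $Z_1\ge ce^{-2b}\int(u/\mu)^j\nu(du)$, which exceeds $b/\lambda$ for large $j$. For $v\in I$, this event is at least as likely under $\mathbb Q_v$ as under $\mathbb Q_\mu$.

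Consequently $\mathbb Q_v\{\bar\tau>t\}$ decays exponentially, uniformly in $v\in I$ and in the initial state.

*Step 2: continuity of the optimal time.* Suppose that $\tau^*(\phi)=\bar\tau(\phi)$ almost surely, and let $\phi_i\to\phi$. On each path, $\Phi_{\sigma_k}$ depends continuously on the initial state. For the process started at $\phi$, almost surely no interarrival time $\sigma_{k+1}-\sigma_k$ equals $r(\Phi_{\sigma_k})$ or $\bar r(\Phi_{\sigma_k})$. The semicontinuity of $r$ and $\bar r$ therefore gives, $\mathbb Q_\mu$-almost surely,

$$\tau^*(\phi)\le\liminf_i\tau^*(\phi_i)\le\limsup_i\bar\tau(\phi_i)\le\bar\tau(\phi).$$

So $\tau_i:=\tau^*(\phi_i)$ converges to $\tau:=\tau^*(\phi)$.

Now $\mathbb E_v[\tau_i\wedge T]=\mathbb E_\mu[L_{0,T}(v)(\tau_i\wedge T)]$, and $L_{0,T}(v)\le e^{\mu T}(b/\mu)^{N_T}$, which is integrable. Dominated convergence and Step 1 show that $h_\tau\in C(I)$ and that $h_{\tau_i}\to h_\tau$ uniformly on $I$. By (2.2),

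$$\langle h_{\tau_i},\phi_i-\phi\rangle\le V(\phi_i)-V(\phi)\le\langle h_\tau,\phi_i-\phi\rangle.$$

This proves the first two assertions.

*Step 3: the converse.* The affine functions $a\mapsto K(\tau^*,a\phi)$ and $a\mapsto K(\bar\tau,a\phi)$ majorize $V(a\phi)$ and touch it at $a=1$. If $\mathbb Q_\mu\{\tau^*<\bar\tau\}>0$, then $h_{\tau^*}(v)<h_{\bar\tau}(v)$ for every $v\in I\setminus\{0\}$, because $\mathbb Q_v$ and $\mathbb Q_\mu$ are equivalent on each $\mathcal F_t$. The two slopes then differ, so $V$ is not differentiable at $\phi$. □

**PROOF OF LEMMA 5.3.** As before, take $\lambda+c=1$, so that (5.1) holds. Put

$$\rho=1+\frac\Delta\mu,\qquad\omega=\frac\mu{\mu+\Delta^2},\qquad\bar\omega=\langle\omega,\nu\rangle.$$

For $\phi\in\mathcal M$, write

$$s=\langle\omega,\phi\rangle,\qquad z=(1-s)^+,\qquad j=\frac{\langle\omega\Delta,\phi\rangle}\mu,\qquad Q=\langle1-\omega,\phi\rangle=\frac{\langle\omega\Delta^2,\phi\rangle}\mu.$$

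Then $g=s+Q-1$, and the Cauchy–Schwarz inequality gives $\mu j^2\le sQ$. We shall compare $V$ with $W(\phi)=-z^2$.

*Step 1: if $\Phi_0=S\nu$, then $Q(\Phi_t)\ge1-2\bar\omega$ for all $t$.* Write $\Phi_t=Y_t\nu$, where $Y_0=\rho$. At an arrival, $Y$ is multiplied by $\rho$. Between arrivals,

$$Y'=c+(\lambda-\Delta)Y\ge c(1-Y).$$

On $\{\Delta\ge0\}$ it follows that $Y\ge1$ always, and that $Y_{\sigma_k}\ge\rho$ for every $k$. For $\sigma_k\le t<\sigma_{k+1}$ and $\vartheta=e^{-c(t-\sigma_k)}$, we obtain

$$Y_t\ge1-\vartheta+\vartheta\rho\mathbf 1_{\{\Delta\ge0\}}\qquad\text{on }I.$$

Since $1-\bar\omega\ge1-2\bar\omega$, it suffices to prove $\langle\chi,\nu\rangle\ge0$, where

$$\chi=2\omega-1+(1-\omega)\rho\mathbf 1_{\{\Delta\ge0\}}.$$

With $a=\sqrt\mu$ and $u=|\Delta|/a$,

$$\chi=\begin{cases}\dfrac{1-u^2}{1+u^2},&\Delta<0,\text{ in which case }u\le a,\\[2ex]\dfrac{1+u^3/a}{1+u^2},&\Delta\ge0,\text{ in which case }u\le1/a.\end{cases}$$

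If $a\le1$, then $\chi\ge0$. If $a>1$, we show that $\chi\ge(1+\Delta)/(2a)$, which suffices by (5.1). There are three cases.

- If $\Delta<0$ and $u\le1$, then $\chi\ge1-u\ge\frac1{2a}-\frac u2$.
- If $\Delta<0$ and $1<u\le a$, then $\chi\ge\frac{1-u^2}{2u}\ge\frac1{2a}-\frac u2$.
- If $\Delta\ge0$, the inequality is equivalent to $(a-1)(2-u-u^3)+(1-u)^2(1+u)\ge0$, which holds because $u\le1$.

*Step 2: the subsolution inequality.* Between arrivals, $s$ has velocity $c\bar\omega+\lambda s-\mu j$. At an arrival it becomes $s+j\ge0$. So the $\mathbb Q_\mu$-generator $\mathcal A$ of $\Phi$ satisfies

$$(\mathcal A-\lambda)W+g=2z(c\bar\omega+\lambda s-\mu j)+(\lambda+\mu)z^2-\mu\big[(1-s-j)^+\big]^2+s+Q-1.$$

We claim that this is nonnegative whenever $Q\ge1-2\bar\omega$.

If $s\le1$, use $[(z-j)^+]^2\le(z-j)^2$ and $Q-\mu j^2\ge zQ$. The expression is at least

$$z\big[2c\bar\omega+\lambda(1+s)-1+Q\big]\ge z\big[Q-c(1-2\bar\omega)\big]\ge z(1-c)Q\ge0.$$

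If $s>1$, the expression equals $s-1+Q-\mu[(1-s-j)^+]^2$. Since $j\ge-s$, we have $1-s-j\le-j/s$. The subtracted term is therefore at most $\mu j^2/s^2\le Q$, and the claim follows.

*Step 3: conclusion.* The function $W$ is a bounded, nonpositive $C^1$ function of $s\geq0$. Dynkin's formula and Steps 1 and 2 give $K(\tau\wedge T,S\nu)\ge W(S\nu)$ for every $\tau$ and finite $T$. Letting $T\to\infty$, we obtain $V(S\nu)\ge W(S\nu)$. Finally,

$$1-\omega\rho=\frac{-\Delta}{\mu+\Delta^2}\,(1-\Delta)\le\frac{1-\Delta}{2\sqrt\mu}.$$

By (5.1), $1-\langle\omega,S\nu\rangle\le1/\sqrt\mu$. Hence $W(S\nu)\ge-1/\mu$. □

**PROOF OF THEOREM 6.2.** We solve a degenerate model and then perturb it.

*Step 1: coordinates.* Take $\lambda<1$, and use $\ell=(1-\lambda)/(cp)-1$ as a parameter in place of $c$. Write the state as

$$\phi=(1+\ell)^{-1}\big[x\delta_{\mu-1}+(1+z)\delta_{\mu+1}\big],$$

and multiply $g$, $V_n$ and $G_n$ by $1+\ell$. Then $g=x+z-\ell$, the curves solve

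$$x'=(1+\lambda)x+\frac{(1-\lambda)(1-p)}p,\qquad z'=-(1-\lambda)z,$$

and $S(x,z)=\big((1-\frac1\mu)x,\ (1+\frac1\mu)z+\frac1\mu\big)$. The quadrant $x,z\ge0$ is invariant under both motions.

The recursion $V_{n+1}=J_0V_n$ also makes sense when $\mu=1$ or $p=1$. The truncation argument in the proof of Proposition 3.1 shows that each $V_n$ is jointly continuous in the state and the parameters on

$$\{0<\lambda<1,\ \ell>0,\ \mu\ge1,\ 0<p\le1\}.$$

By (3.1), the family $(V_n)_{n\le\infty}$ is locally equicontinuous there.

*Step 2: the degenerate model.* Let $\mu=p=1$, $\ell=0.76$ and $0<\lambda\le0.03$. Put $U_n(z)=-V_n(0,z)$ and $\alpha=(1+\lambda)/(1-\lambda)$. Then

$$G_n(x,z)=x+z-\ell-U_n(2z+1).$$

A curve that starts on $x=0$ stays there, and $G_n$ is nonincreasing along it. So $JV_n$ is minimized at $0$ or $\infty$, and for $z>0$,

$$U_{n+1}(z)=\Big(\frac\ell{1+\lambda}-\frac z2+\frac{z^{-\alpha}}{1-\lambda}\int_0^z\zeta^{\alpha-1}U_n(2\zeta+1)\,d\zeta\Big)^+.$$

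We deduce that, for $1\le n\le\infty$ and $z\ge1$,

$$U_n(z)=\Big(\frac\ell{1+\lambda}-\frac z2+b_nz^{-\alpha}\Big)^+\qquad\text{with }0\le b_n\le0.05.$$

Indeed, $b_1=0$. The formula for $n$ gives $U_n(2\zeta+1)\le(0.31-\zeta)^+$. This yields the formula for $n+1$, with $b_{n+1}\le0.31^2/(2\cdot0.97)<0.05$. The case $n=\infty$ follows by taking limits.

As $\lambda\downarrow0$, the difference between $G_n$ and $G^{b_n}$ thus tends to zero on compact sets, uniformly in $n\geq1$, where

$$G^b(x,z)=x-a_b(z),\qquad a_b(z)=0.76-z+\Big(0.26-z+\frac b{2z+1}\Big)^+.$$

Suppose that the theorem is false. Then, for each small $\lambda>0$, there are models with $\mu>1$ and $p<1$, arbitrarily close to the degenerate one, in which one of the assertions 1–4 fails for some $n\ge1$. By equicontinuity and compactness, we can choose a sequence of such models and indices $n$ along which

$$(\lambda,\ell,\mu,p)\to(0,0.76,1,1),\qquad G_n\to G^b\ \text{ locally uniformly on }x,z\ge0,$$

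for some $b\in[0,0.05]$. We shall reach a contradiction by verifying all four assertions along a subsequence. Below, "eventually" refers to this sequence.

*Step 3: the limiting picture.* The curves converge, uniformly for bounded times and initial points, to $(xe^t,ze^{-t})$. Along such a curve $\eta=xz$ is constant, and

$$G^b=\frac{\eta-H(z)}z,\qquad H(z)=z\,a_b(z).$$

Let $z_1$ be the positive root of $z-0.26=b/(2z+1)$, so that $0.26\le z_1<0.3$. We need three facts.

(H1) On $[z_1,0.38]$, we have $H(z)=z(0.76-z)\ge0.13$. Also $H(0.38)=0.1444$.

(H2) On $(0,z_1]$, we have $H(z)=z(1.02-2z)+\frac{bz}{2z+1}\le0.13005+0.009375<0.14$.

(H3) The left derivative of $H$ at $z_1$ is $1.02-4z_1+\frac b{(2z_1+1)^2}\le0.76-3z_1<0$.

Let $P=(a_b(z_1),z_1)$. By (H3), $G^b$ is negative along the limiting curve from $P$ during some interval $(0,t_0]$. Hence $P$ has a fixed neighborhood $O$ on which $JV_n(t_0,\cdot)<0$ eventually. In particular, $O\subseteq\mathbf C_{n+1}$. Since $G_n$ is strictly increasing in $x$, its only zero on the line $z=z_1$ converges to $P$. Therefore, eventually,

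$$\boldsymbol\Gamma_{n+1}\cap\{G_n=0\}\ \text{ does not meet the line }z=z_1. \tag{A.1}$$

*Step 4: two competing minimizers.* Consider the initial points $\phi_\eta=(\eta/0.38,\,0.38)$ for $0.1\le\eta\le0.14$. By (H1), eventually $G_n(\phi_\eta)<0$ for all these $\eta$, so $\phi_\eta\in\mathbf C_{n+1}$. For $x\ge2$ and $z\ge0$,

$$G_n(x,z)\ge G_n(2,0)\longrightarrow0.98-b>0. \tag{A.2}$$

Thus eventually $\mathcal T_n(\phi_\eta)\subset(0,\infty)$. All these curves reach the line $z=z_1$ at the same time $t_1$. By (3.3) and (A.1), $t_1\notin\mathcal T_n(\phi_\eta)$.

For $\eta=0.1$, fact (H1) shows that eventually $G_n<0$ along the curve on $[0,t_1]$. All minimizers then exceed $t_1$. For $\eta=0.14$, facts (H2) and (A.2) show that eventually $G_n>0$ along the curve on $[t_1,\infty)$. All minimizers are then less than $t_1$.

So $\eta\mapsto r_n(\phi_\eta)$ takes values on both sides of $t_1$ and omits $t_1$. It is therefore discontinuous. The entrance boundary has points on both sides of the line $z=z_1$ and, by (3.3) and (A.1), none on it. This proves assertion 2.

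The set of $\eta$ with a minimizer in $[0,t_1]$ and the set with a minimizer in $[t_1,\infty]$ are closed and nonempty. They cover $[0.1,0.14]$, so they intersect. Fix $\eta$ with minimizers $s_1<t_1<s_2$. This proves assertion 4. Since $G_n(\phi_\eta)<0$, hypothesis $\mathrm A_1(n)$ would allow only one minimizer. Assertion 1 follows.

*Step 5: the corner.* Let $P'=X_{s_1}\phi_\eta$, which lies in $\boldsymbol\Gamma_{n+1}\cap\{G_n=0\}$. Along a subsequence, $P'$ converges to a zero $(x_*,z_*)$ of $G^b$ with $z_1\le z_*\le0.38$ and $x_*z_*\le0.14$. We have $z_*\ne z_1$ because $P'\notin O$, and $z_*\ne0.38$ by (H1). Hence $x_*=0.76-z_*>z_*$.

The velocity $F$ of the curve at $P'$ tends to $(x_*,-z_*)$. So, for a fixed small $\varepsilon>0$,

$$G_n(P'+\varepsilon F)\longrightarrow\varepsilon(x_*-z_*)>0.$$

Let $\mathcal L$ be a supporting line at $P'$ of the convex set $\{G_n\ge0\}$. It also supports the subset $\boldsymbol\Gamma_{n+1}$. By the last display, eventually $F$ is not parallel to $\mathcal L$. If $\mathcal L$ were the only supporting line of $\boldsymbol\Gamma_{n+1}$ at $P'$, the curve would meet the interior of $\boldsymbol\Gamma_{n+1}$ at times arbitrarily close to $s_1$.

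This cannot happen. For $t<s_2$ and $\psi=X_t\phi_\eta$, relation (3.2) gives $JV_n(s_2-t,\psi)\le0$. Any decrease in the first coordinate of $\psi$ makes this quantity strictly negative, so $\psi$ is not an interior point of $\boldsymbol\Gamma_{n+1}$. Thus $P'$ is a corner, which proves assertion 3 and completes the contradiction.

Finally, take $n=\infty$ in assertion 4. Then $\tau^*<\bar\tau$ on the event $\{\sigma_1>r(\phi)\}$, which has positive probability. By Proposition 4.2, $V$ is not differentiable at $\phi$. □
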